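\documentclass[a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title[On Existence of Traveling Solitary Waves]{On Existence of Traveling Solitary Waves\\ for fractional NLS of order less than one}
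\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the focusing fractional nonlinear Schr\"odinger equation
$$
\ii\pt_t u=(-\Delta)^s u-|u|^{2\sigma}u
$$
for $0<s<\frac12$. In this range every moving wave is in resonance with the linear spectrum, and Bugiera, Lenzmann, Schikorra and Sok conjectured that traveling solitary waves of finite energy do not exist. We disprove this conjecture. On the real line there are infinitely many traveling solitary waves for every $s\in(0,\frac12)$, every energy-subcritical power $\sigma$ and every velocity $v\neq0$. The proof traps the radiation between two distant ground states by a degree argument, which needs no asymptotic formula for the size of the radiation.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper asks whether a solitary wave can travel when the dispersion has lower order than a transport term. We work with the fractional nonlinear Schr\"odinger equation
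\be\tag{fNLS}\label{fNLS}
\ii\pt_t u=(-\Delta)^s u-|u|^{2\sigma}u,\qquad (t,x)\in\R\times\R^n .
\ee
A \textbf{traveling solitary wave} with frequency $\omega\in\R$ and velocity $v\in\R^n\setminus\{0\}$ is a solution $e^{\ii\omega t}Q_{\omega,v}(x-vt)$ with a profile $0\not\equiv Q_{\omega,v}\in H^{1/2}(\R^n)$. The profile then solves
\be\label{eq:profile}
(-\Delta)^sQ_{\omega,v}+\ii v\cdot\nabla Q_{\omega,v}+\omega Q_{\omega,v}=|Q_{\omega,v}|^{2\sigma}Q_{\omega,v}.
\ee

Existence is well understood for $s\geq\frac12$ and energy-subcritical powers. If $s>\frac12$, or if $s=\frac12$ and $|v|<1$, the symbol $|\xi|^{2s}-v\cdot\xi+\omega$ is positive for large $\omega$, and profiles are obtained by minimization; see \cite{KLR,HS,NR,BLSS}. If $s=\frac12$ and $|v|>1$, the symbol changes sign, and Bellazzini, Georgiev, Lenzmann and Visciglia \cite{BGLV} proved that no traveling solitary wave exists.

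For $s<\frac12$ the symbol changes sign for \emph{all} $v\neq0$ and $\omega\in\R$. The minimization problem is lost, and a moving pulse is expected to emit radiation at the zeros of the symbol. This obstruction is familiar from the Majda--McLaughlin--Tabak model \cite{MMT}, where moving pulses are treated as radiating ``quasisolitons'' \cite{PZ}. Bugiera, Lenzmann, Schikorra and Sok \cite[Remark 2 after Theorem 1]{BLSS} conjectured that, for dispersion of order $2s<1$, the profile equation has no non-trivial solution in $H^{1/2}(\R^n)$.

We show that this conjecture fails for \eqref{fNLS} on the line, throughout the energy-subcritical range and at every velocity. The waves we find have the \textbf{conjugation symmetry}
\be\label{eq:conj}
u(-x)=\overline{u(x)},
\ee
which was established in \cite{BLSS} for boosted ground states with $s\geq\frac12$ and integer $\sigma$.

\subsection{Setup of the Problem}
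Let $n=1$ and assume
\be\label{eq:range}
0<s<\frac12,\qquad 0<\sigma<\sigma_*:=\frac{2s}{1-2s}.
\ee
We write $\alpha=2s$, $|D|^\alpha=(-\Delta)^s$ and $f(u)=|u|^{2\sigma}u$. For $\omega>0$ and $v>0$, the substitution
\be\label{eq:scaling}
Q_{\omega,v}(x)=\omega^{\frac1{2\sigma}}u(\omega^{\frac1\alpha}x),\qquad \eps=v\,\omega^{\frac{1-\alpha}{\alpha}}
\ee
turns \eqref{eq:profile} into
\be\label{eq:eps}
|D|^\alpha u+\ii\eps u'+u=f(u).
\ee
The case $v<0$ follows by reflecting $x$. We denote by $Q$ the even positive ground state of \eqref{eq:eps} with $\eps=0$. The properties of $Q$ that we use are due to Frank and Lenzmann \cite{FL} and are stated in Lemma \ref{lem:Q}.

\subsection{Existence of Traveling Solitary Waves for $n=1$}
Our main result is the following.

\begin{theorem}[Traveling Solitary Waves at Every Velocity]\label{thm:main}
Let $n=1$ and assume \eqref{eq:range}. For every $v\in\R\setminus\{0\}$ there is a sequence of positive frequencies $\omega_j\to0$ such that \eqref{eq:profile} has a non-trivial solution $Q_{\omega_j,v}\in H^2(\R)$ satisfying \eqref{eq:conj}.
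\end{theorem}

By \eqref{eq:scaling}, Theorem \ref{thm:main} follows from the next result, which also describes the profiles.

\begin{theorem}[Shape of the Profiles]\label{thm:shape}
Assume \eqref{eq:range}. Then at least one of the following statements holds.
\begin{enumerate}
\item[(a)] For all small $\eps>0$, equation \eqref{eq:eps} has a solution $u_\eps\in H^2(\R)$ satisfying \eqref{eq:conj}, and $u_\eps\to Q$ in $L^2\cap L^\infty$ as $\eps\to0$.
\item[(b)] There are positive numbers $\eps_j\to0$ and $d_j\to\infty$, and solutions $u_j\in H^2(\R)$ of \eqref{eq:eps} with $\eps=\eps_j$ satisfying \eqref{eq:conj}, such that
$$
u_j-\ii\big(Q(\cdot+d_j)-Q(\cdot-d_j)\big)\to0\quad\text{in }L^2\cap L^\infty .
$$
\end{enumerate}
\end{theorem}

\begin{remarks*}
1) To our knowledge, no traveling solitary wave was previously known for \eqref{fNLS} with $s<\frac12$. In contrast to the case $s=\frac12$, there is no speed limit.

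2) Statement (a) says that a slowly moving ground state emits no radiation at all. We expect that this never happens, but we do not prove it. Theorem \ref{thm:main} holds in either case.

3) Localized waves in resonance with the linear spectrum are known as \emph{embedded solitons} \cite{CMYK}. The idea that two radiating pulses can cancel each other's radiation comes from this literature; see \cite{CA,YA} for formal and numerical results on local equations such as the third-order NLS. For Hamiltonian ODEs, Mielke, Holmes and O'Reilly \cite{MHO} obtained multi-pulse orbits by unfolding a given orbit homoclinic to a saddle-center. The recent existence proofs in \cite{BGP,BGLP} also concern ODEs, and they rest on exponentially small asymptotics near complex singularities. These methods do not apply to \eqref{eq:eps}. There is no finite-dimensional phase space, $Q$ is not explicit and decays only algebraically, and the potential $Q^{2\sigma}$ is not integrable for small $\sigma$.
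\end{remarks*}

Let us outline the proof. The symbol of \eqref{eq:eps} has exactly one real zero $k$, and $k\to\infty$ as $\eps\to0$. In Section \ref{sec:res} we split the resolvent into a convolution operator, which converges to $(1+|D|^\alpha)^{-1}$, and the inverse of a first-order differential operator, which carries the radiation $e^{\ii kx}$.

In Section \ref{sec:one} we construct a non-oscillating profile near $Q$ that solves the equation except for a jump $\ii\mu(k)$ at the origin, with $\mu(k)$ real. Here we use complex dilations in the spirit of Aguilar and Combes \cite{AC}. If $\mu(k)=0$, we already have a solution. If $\mu(k)\neq0$, removing the jump creates a wave train of amplitude $|\mu|$ on one side of the hump.

In Section \ref{sec:two} we place a mirror image of opposite sign at distance $2d$. The tails of the two humps repel each other, while the wave train between them pulls them together. The two forces balance when
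$$
k^\alpha\mu^2\simeq d^{-2-\alpha}.
$$
The main estimate is an a priori bound derived from the momentum flux, which can be viewed as a nonlinear positive commutator estimate \cite{Mo}. It holds for all $\sigma$ in \eqref{eq:range}.

Finally, the second hump absorbs the wave train exactly when a certain phase $\Theta=kd\,(1+o(1))$ is a multiple of $\pi$. On a maximal interval where $\mu\neq0$, the product $kd$ is unbounded. In Section \ref{sec:proof}, a degree argument therefore produces a solution, whatever the actual size of $\mu$.

\subsection{Nonexistence for $n\geq2$}
In higher dimensions a Pohozaev identity confirms the conjecture for large powers, among bounded $H^1$ profiles with $\omega\ge0$. This elementary complement covers all integers $\sigma\geq1$.

\begin{theorem}[Nonexistence for Large Powers]\label{thm:non}
Let $n\geq2$, $0<s<\frac12$, $\sigma\geq\frac1{n-1}$, $\omega\geq0$ and $v\in\R^n$. Then every solution of \eqref{eq:profile} in $H^1(\R^n)\cap L^\infty(\R^n)$ vanishes.
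\end{theorem}

The conjecture remains open for energy-subcritical powers when $n\geq2$, and for $\sigma\geq\sigma_*$ when $n=1$.

\subsection{Examples}
Theorem \ref{thm:main} applies in particular to the following equations on the line.
\begin{itemize}
\item The \textbf{cubic fractional NLS}, where $\sigma=1$, for $\frac14<s<\frac12$.
\item The \textbf{$L^2$-critical fractional NLS}, where $\sigma=2s$, for all $0<s<\frac12$.
\item The equation with the \textbf{deep-water dispersion} $|D|^{1/2}$, for all $0<\sigma<1$.
\end{itemize}

\subsection*{Notation}
Constants implied by $\lesssim$ and $\simeq$ depend only on $s$ and $\sigma$. We set $\jp{x}=1+|x|$ and $a\cdot b=\re(\bar ab)$ for $a,b\in\C$. Then $f=\nabla\Phi$ on $\C\cong\R^2$, where $\Phi(u)=|u|^{2\sigma+2}/(2\sigma+2)$. The real Jacobian $f'$ is symmetric, and it is H\"older continuous on bounded sets with exponent $\gamma=\min\{1,2\sigma\}$. We also put
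$$
K(x)=\min\{|x|^{\alpha-1},|x|^{-1-\alpha}\},\qquad M=\int_\R Q^{2\sigma+1}\,dx,\qquad \kappa=\frac{\Gamma(1+\alpha)\sin\frac{\pi\alpha}2}{\pi}.
$$

\section{Splitting the Resolvent}\label{sec:res}

We use the resonant frequency $k\geq1$ as the parameter and set
\be\label{eq:par}
\eps=\frac{1+k^\alpha}{k},\qquad \Lambda=1+(1-\alpha)k^\alpha,\qquad c=\frac\Lambda k,\qquad m_k(\xi)=1+|\xi|^\alpha-\eps\xi .
\ee
The map $k\mapsto\eps$ is a decreasing bijection from $[1,\infty)$ onto $(0,2]$, and $k=\infty$ stands for $\eps=0$. We have $m_k(k)=0$ and $m_k'(k)=-c$. For $1\leq k\leq\infty$ and $t>0$ define
$$
\rho_k(t)=\frac{\sin\frac{\pi\alpha}2}{\pi}\,
\frac{t^\alpha}{(1-\ii\eps t+e^{\ii\pi\alpha/2}t^\alpha)(1-\ii\eps t+e^{-\ii\pi\alpha/2}t^\alpha)},
$$
and
$$
R_k(x)=\int_0^\infty e^{-tx}\rho_k(t)\,dt\quad(\re x>0),\qquad R_k(x)=\overline{R_k(-\bar x)}\quad(\re x<0).
$$
For complex $|\zeta|<\frac14$ and real $x\neq0$ we write $R_k^\zeta(x)=e^\zeta R_k(e^\zeta x)$. The symbol $R_k'$ denotes the pointwise derivative on $\R\setminus\{0\}$.

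\begin{lemma}\label{lem:R}
The kernels $R_k$ have the following properties.
\begin{enumerate}
\item[(i)] $|R_k^\zeta(x)|\lesssim K(x)$ and $|R_k'(x)|\lesssim K(x)/|x|$.
\item[(ii)] For $k<\infty$ the total variation of $R_k$ on $\R$ is $\lesssim k$. Hence $R_k*F$ is Lipschitz with constant $\lesssim k\|F\|_\infty$.
\item[(iii)] $x^{1+\alpha}R_k(x)\to\kappa$ and $x^{2+\alpha}R_k'(x)\to-(1+\alpha)\kappa$ as $x\to+\infty$, uniformly in $k$.
\item[(iv)] The map $k\mapsto R_k^\zeta$ is continuous on $[1,\infty]$, uniformly in $\zeta$, for the norm $\|R\|_{L^1}+\sup_{|x|\geq1}|x|^{1+\alpha}|R(x)|$.
\item[(v)] Convolution with $R_k$ is the Fourier multiplier $\frac1{m_k(\xi)}-\frac1{\Lambda-c\xi}$ if $k<\infty$, and $\frac1{1+|\xi|^\alpha}$ if $k=\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each factor in the denominator of $\rho_k$ has real part $1+t^\alpha\cos\frac{\pi\alpha}2$ and modulus at least $\eps t-1-t^\alpha$. Therefore
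$$
|\rho_k(t)|\lesssim t^\alpha(1+t^\alpha+\eps t)^{-2}\leq\min\{t^\alpha,t^{-\alpha}\}.
$$
Since $\re e^\zeta\geq\frac12$, this gives (i). Splitting the integral at $t=k$ and using $\eps\geq k^{\alpha-1}$, we get $\int_0^\infty|\rho_k|\,dt\lesssim k^{1-\alpha}$, which gives (ii).

The function $t^{-\alpha}\rho_k(t)$ is bounded and continuous in $(t,\eps)\in[0,\infty)\times[0,2]$, and it equals $\pi^{-1}\sin\frac{\pi\alpha}2$ at $t=0$. The substitution $t\mapsto t/|x|$ and dominated convergence yield (iii) and the second part of the norm in (iv). For the first part, use $\|R_k^\zeta-R_{k'}^\zeta\|_{L^1}\lesssim\int_0^\infty|\rho_k-\rho_{k'}|\,dt/t$.

To prove (v), let $r$ be the claimed multiplier. Extend it to functions $r_\pm$ on $\{\pm\re\xi\geq0\}$ by replacing $|\xi|^\alpha$ with $(\pm\xi)^\alpha$. On the left half-plane $\re m_k\geq1$. For $\xi=|\xi|e^{\ii\psi}$ with $0<|\psi|\leq\frac\pi2$ we have
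$$
\im\frac{m_k(\xi)}{\xi}=-|\xi|^{-1}\sin\psi-|\xi|^{\alpha-1}\sin((1-\alpha)\psi)\neq0 .
$$
On $(0,\infty)$ the function $m_k(\xi)/\xi$ is strictly decreasing. So $\xi=k$ is the only zero of $m_k$, and the corresponding pole has been subtracted. Thus $r_\pm$ are holomorphic in their half-planes, continuous up to the boundary, and $O(|\xi|^{-\alpha})$ at infinity. For $t>0$ one computes
$$
(r_--r_+)(\ii t)=2\pi\ii\,\rho_k(t),\qquad (r_--r_+)(-\ii t)=-2\pi\ii\,\overline{\rho_k(t)} .
$$
Cauchy's formula now gives, for real $\xi\neq0$,
$$
r(\xi)=\frac1{2\pi\ii}\int_{-\ii\infty}^{\ii\infty}\frac{(r_--r_+)(z)}{z-\xi}\,dz
=\int_0^\infty\Big(\frac{\rho_k(t)}{t+\ii\xi}+\frac{\overline{\rho_k(t)}}{t-\ii\xi}\Big)dt=\int_\R R_k(x)e^{-\ii x\xi}\,dx. \qedhere
$$
\end{proof}

The splitting in (v) turns \eqref{eq:eps} into a system for $u$ and a second unknown $h$.

\begin{lemma}\label{lem:system}
Let $k<\infty$. Suppose that $u,h\in L^2\cap L^\infty$ satisfy
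\be\label{eq:system}
u=R_k*f(u)+h,\qquad \Lambda h+\ii ch'=f(u)
\ee
in the sense of distributions on $\R$. Then $u\in H^2(\R)$ and $u$ solves \eqref{eq:eps}.
\end{lemma}

\begin{proof}
We have $f(u)\in L^2$ and $(\Lambda-c\xi)\widehat h=\widehat{f(u)}$. Lemma \ref{lem:R}(v) gives $m_k\widehat u=\widehat{f(u)}$ almost everywhere. Since $|m_k|$ grows linearly, $u\in H^1$. Then $f(u)\in H^1$, and so $u\in H^2$.
\end{proof}

The next lemma expresses the fluxes of mass and momentum through a point.

\begin{lemma}\label{lem:flux}
Let $k<\infty$, $F\in L^1\cap L^\infty$ and $z=R_k*F$. For every $x\in\R$,
\begin{align}
\int_{-\infty}^x\im(\bar zF)\,dy&=\im\iint_{y<x<y'}R_k(y'-y)F(y)\overline{F(y')}\,dy\,dy',\label{eq:flux1}\\
\int_{-\infty}^x z'\cdot F\,dy&=-\re\iint_{y<x<y'}R_k'(y'-y)F(y)\overline{F(y')}\,dy\,dy'.\label{eq:flux2}
\end{align}
\end{lemma}

\begin{proof}
We have $z'=R_k'*F+2\ii\,(\im R_k(0^+))F$, and the last term does not contribute to $z'\cdot F$. Insert the convolutions and use $\overline{R_k(-t)}=R_k(t)$ and $\overline{R_k'(-t)}=-R_k'(t)$. This gives the stated formulas with the larger domain $\{y<x\}$. By the same symmetries, the integral over $\{y<x,\ y'<x\}$ is real in the first case and purely imaginary in the second.
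\end{proof}

\section{A Profile with One Hump and a Jump}\label{sec:one}

Let $X$ be the space of continuous functions $u:\R\setminus\{0\}\to\C$ with finite norm $\|u\|_X=\sup\jp{x}^{1+\alpha}|u(x)|$. Splitting the convolution integral at $|y|=|x|/2$ shows that the norm in Lemma \ref{lem:R}(iv) controls the operator norm of $R\,*$ on $X$.

\begin{proposition}\label{prop:one}
For all large $k<\infty$ there are $q=q_k$ and $g=g_k$ in $X$, depending continuously on $k$ and satisfying \eqref{eq:conj}, such that
\be\label{eq:q}
q=R_k*f(q)+g,\qquad \Lambda g+\ii cg'=f(q)\qquad\text{on }\R\setminus\{0\}.
\ee
Moreover, $\|q_k-Q\|_X\to0$ as $k\to\infty$, and
\be\label{eq:qbounds}
\|g\|_X\lesssim\Lambda^{-1},\qquad |q(x)|\simeq\jp{x}^{-1-\alpha},\qquad |q'(x)|\lesssim\min\{k,|x|^{-1}\}\,|q(x)| .
\ee
There is a continuous real function $\mu=\mu(k)$ with
\be\label{eq:mu}
g(0^+)-g(0^-)=\ii\mu,\qquad|\mu|\lesssim\Lambda^{-1}.
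\ee
\end{proposition}

\begin{proof}
Since $\rho_\infty>0$, the kernel $R_\infty$ is positive. From $Q=R_\infty*Q^{2\sigma+1}$, Lemma \ref{lem:R}(iii) and Lemma \ref{lem:Q} we get $Q\simeq\jp{x}^{-1-\alpha}$. Hence
$$
\cN(u)(x)=u(x)^{\sigma+1}u(-x)^\sigma,
$$
with principal powers, defines a holomorphic map from a neighborhood of $Q$ in $X$ to $X$. It agrees with $f(u)$ when $u$ satisfies \eqref{eq:conj}.

\medskip
\textbf{Step 1.} We claim that $\mathrm{Id}-R_\infty*D\cN(Q)$ is invertible on $X$. Note that
$$
D\cN(Q)w=Q^{2\sigma}\big((\sigma+1)w+\sigma w(-\,\cdot)\big).
$$
If $F$ ranges over a bounded set of functions supported in a fixed interval, then $R_\infty*F$ is equicontinuous, and $|x|^{1+\alpha}(R_\infty*F)(x)\to\kappa\int F$ uniformly as $|x|\to\infty$. Since $Q^{2\sigma}$ vanishes at infinity, it follows that $R_\infty*D\cN(Q)$ is compact on $X$. If $w=R_\infty*D\cN(Q)w$, then the even part of $w$ lies in $\ker L_+$ and the odd part lies in $\ker L_-$. Both vanish by Lemma \ref{lem:Q}, because $Q'$ is odd and $Q$ is even. This proves the claim.

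The operators $R_k^\zeta*$ on $X$ are bounded and holomorphic in $\zeta$. By the implicit function theorem there are $\phi\in(0,\frac14)$ and a holomorphic family $Q^\zeta\in X$, for $|\zeta|<\phi$, with
$$
Q^\zeta=R_\infty^\zeta*\cN(Q^\zeta),\qquad Q^0=Q,\qquad|Q^\zeta-Q|\leq\tfrac14Q,
$$
such that $\mathrm{Id}-R^\zeta_\infty*D\cN(Q^\zeta)$ has a uniformly bounded inverse. For real $t$ the function $Q(e^t\cdot)$ solves the same equation with $\zeta=t$. It depends continuously on $t$ in $X$, by the bound on $xQ'$ in Lemma \ref{lem:Q}. After shrinking $\phi$, local uniqueness gives $Q^t=Q(e^t\cdot)$ for real $|t|<\phi$.

\medskip
\textbf{Step 2.} Let $\Sigma=\{e^{\ii\psi}x: x\in\R\setminus\{0\},\ |\psi|<\phi\}$. Let $\cA$ be the Banach space of holomorphic functions on this double sector with finite norm $\sup_\Sigma\jp{x}^{1+\alpha}|u(x)|$.

Each $u\in\cA$ gives a bounded holomorphic $X$-valued function $u^\zeta=u(e^\zeta\cdot)$ on the disc $|\zeta|<\phi$. Conversely, let $u^\zeta$ be bounded and holomorphic on this disc, with $u^t=u^0(e^t\cdot)$ for real $t$. For each real $x\neq0$, the function $\zeta\mapsto u^\zeta(x)$ continues $u^0$ analytically to $\{e^\zeta x:|\zeta|<\phi\}$. In logarithmic coordinates these sets are discs centered on the real axis. So the continuations agree on overlaps and define an element of $\cA$, whose norm is comparable to $\sup_\zeta\|u^\zeta\|_X$.

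This correspondence has three consequences. First, $Q\in\cA$, and $\cN$ is holomorphic near $Q$ in $\cA$. Second, the formula $(R_k*F)^\zeta=R_k^\zeta*F^\zeta$ defines a bounded operator on $\cA$, which is norm continuous in $k\in[1,\infty]$. Third, $\mathrm{Id}-R_\infty*D\cN(Q)$ is invertible on $\cA$. Indeed, we can solve the linear equation for each $\zeta$ by Step 1. The solution is bounded and holomorphic in $\zeta$, and by uniqueness its value at real $\zeta$ is the dilate of its value at $\zeta=0$.

\medskip
\textbf{Step 3.} For $F\in\cA$ and $x\in\Sigma$ define
$$
(\cG_kF)(x)=\frac{\ii\beta}{c}\int_0^\infty e^{-\ii k\beta t}F(x+\beta t)\,dt,\qquad
\beta=\begin{cases}e^{-\ii\phi}&\text{if }\re x>0,\\ -e^{\ii\phi}&\text{if }\re x<0.\end{cases}
$$
The ray $x+\beta t$ stays in $\Sigma$, and $|x+\beta t|\geq|x|$. Moreover $|e^{-\ii k\beta t}|=e^{-kt\sin\phi}$. Hence $\cG_k$ is bounded on $\cA$ with norm at most $(\Lambda\sin\phi)^{-1}$. It is norm continuous on $[1,\infty]$ if we set $\cG_\infty=0$. Integration by parts gives $(\Lambda+\ii c\pt_x)\cG_kF=F$ on $\Sigma$.

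By Step 2 and the implicit function theorem with the continuous parameter $1/k$, the equation
$$
q=R_k*\cN(q)+\cG_k\cN(q)
$$
has a locally unique solution $q_k\in\cA$ for large $k$. It is continuous in $k$ and tends to $Q$. The isometry $u\mapsto\overline{u(-\bar x)}$ fixes $Q$ and commutes with $R_k*$, $\cG_k$ and $\cN$. So it fixes $q_k$ and $g_k:=\cG_k\cN(q_k)$. Restricting to the real line, we obtain \eqref{eq:q} and the first two bounds in \eqref{eq:qbounds}.

Cauchy's estimate gives $|q'|\lesssim|q|/|x|$. From \eqref{eq:q} and Lemma \ref{lem:R}(ii) we get $|g'|\lesssim c^{-1}\leq k$ and $|q'|\lesssim k$. This completes \eqref{eq:qbounds} and shows that $g(0^\pm)$ exist. Since $g(0^-)=\overline{g(0^+)}$, we obtain \eqref{eq:mu} with $\mu=2\im g(0^+)$.
\end{proof}

The only consequence of the derivative bound that we need is
\be\label{eq:log}
\int_\R|q|^{\gamma-1}|q'|\,dx\lesssim\int_\R\jp{x}^{-\gamma(1+\alpha)}\min\{k,|x|^{-1}\}\,dx\lesssim\log k .
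\ee

\section{Profiles with Two Humps}\label{sec:two}

Throughout this section $k$ is large and $\mu=\mu(k)\neq0$. We write $R=R_k$.

\subsection{The Auxiliary Problem}
Define $d_*(k)>0$ by
\be\label{eq:dstar}
\tfrac12\Lambda\mu^2=(1+\alpha)\kappa M^2(2d_*)^{-2-\alpha}.
\ee
We introduce parameters $\theta\in[-\frac\pi4,\frac\pi4]$, $b\in[\frac12,2]$ and $\ell\geq2$, and we put
$$
d=b\,d_*(k),\qquad L=\ell d,\qquad I=[-L,d],\qquad\delta=|\mu|+d^{-1-\alpha}.
$$
The symbol $o(1)$ refers to the limit $k\to\infty$ and is uniform in all other parameters. By \eqref{eq:mu} we have $d^{-2-\alpha}\simeq\Lambda\mu^2\lesssim k^{-\alpha}$. So $d$ grows at least like a positive power of $k$, and
\be\label{eq:delta}
\delta^2\log k=o(\Lambda\mu^2)=o(d^{-2-\alpha}).
\ee

The first hump will sit at $x=0$, and the second will be its image under the involution
$$
(Su)(x)=-e^{\ii\theta}\,\overline{u(2d-x)} .
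$$
This map commutes with $R\,*$, with $\Lambda+\ii c\pt_x$ and with $f$. We use the weight
$$
W(x)=(1+|x|/d)^{-3/4},\qquad\|w\|_W=\sup_I|w|/W .
$$
It satisfies $W(2d-x)\simeq W(x)$, and $K*W\lesssim W$ by Lemma \ref{lem:conv}. Also
\be\label{eq:Wmon}
W(y)\leq2W(x)\qquad\text{for }y\leq x\leq d .
\ee

Fix an even function $0\not\equiv\chi\in C_c^\infty((-1,1))$ that is non-increasing on $[0,\infty)$. Then $\int\chi Q>0$ and $\int\chi'Q'>0$. For $\lambda\in\R^2$ put $Y_\lambda=\ii\lambda_1\chi+\lambda_2\chi'$. As usual in a Lyapunov--Schmidt reduction, $\lambda$ will be a pair of Lagrange multipliers.

Our unknowns are $\lambda\in\R^2$ and $w\in C([-L,0])\times C([0,d])$. We regard $w$ as a function on $I$ that may jump at $0$. Given also a homotopy parameter $\tau\in[0,1]$, we set
\begin{gather*}
N=\Big(\int_0^1f'(q+t\tau w)w\,dt+Y_\lambda\Big)\one_I,\\
E=\big(Sf(q)-f(q)\big)\one_{(d,\infty)},\qquad \widetilde N=N+SN+\tau E .
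\end{gather*}
Let $\eta$ be the solution of
\be\label{eq:eta}
\Lambda\eta+\ii c\eta'=N\ \text{ on }I\setminus\{0\},\qquad\eta(-L)=0,\qquad\eta(0^+)-\eta(0^-)=-\ii\tau\mu .
\ee
We study the problem
\be\tag{$P_\tau$}\label{eq:P}
w=R*\widetilde N+\eta\ \text{ on }I,\qquad\int w\cdot\ii\chi\,dx=\int w\cdot\chi'\,dx=0 .
\ee
Its solutions are Lipschitz on each side of $0$. Since $|E(y)|\lesssim\jp{y-2d}^{-1-\alpha}$, Lemma \ref{lem:conv} gives
\be\label{eq:E}
(K*|E|)(x)\lesssim\jp{x-2d}^{-1-\alpha}\lesssim d^{-1-\alpha}W(x)\qquad\text{for }x\leq d .
\ee

\subsection{A Priori Estimates}
We begin with the non-resonant part of the problem.

\begin{lemma}\label{lem:linear}
Let $k$ be large. Suppose that $w$ satisfies the two orthogonality conditions in \eqref{eq:P}, and let $N_1=(f'(q)w+Y_\lambda)\one_I$. Then
$$
\|w\|_W+|\lambda|\lesssim\|w-R*(N_1+SN_1)\|_W .
$$
\end{lemma}

\begin{proof}
Otherwise there is a sequence of data with $k\to\infty$ and $\|w\|_W+|\lambda|=1$ along which the right side tends to zero. The functions $z=R_k*(N_1+SN_1)$ are bounded and equicontinuous, because $R_k\to R_\infty$ in $L^1$. Along a subsequence, $\lambda\to\lambda^\infty$, and both $z$ and $w$ converge locally uniformly to a bounded function $w^\infty$. Since $SN_1$ is bounded and supported in $[d,\infty)$ with $d\to\infty$, we obtain
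$$
w^\infty=R_\infty*\big(f'(Q)w^\infty+Y_{\lambda^\infty}\big).
$$
We have $|f'(Q)|\lesssim\jp{x}^{-2\sigma(1+\alpha)}$. So finitely many applications of Lemma \ref{lem:conv} give $w^\infty\in X\subset L^2$. Thus
$$
L_+\re w^\infty=\lambda_2^\infty\chi',\qquad L_-\im w^\infty=\lambda_1^\infty\chi .
$$
Testing with $Q'$ and $Q$ shows that $\lambda^\infty=0$. By Lemma \ref{lem:Q}, $w^\infty$ is a real linear combination of $Q'$ and $\ii Q$, and the orthogonality conditions force $w^\infty=0$.

Since $f'(q)$ vanishes at infinity uniformly in $k$, it follows that $\|N_1\|_W\to0$. Hence $\|z\|_W\to0$ and $\|w\|_W+|\lambda|\to0$, which is a contradiction.
\end{proof}

The next lemma is the main estimate of the paper.

\begin{lemma}\label{lem:apriori}
There is $r_0\in(0,1)$ such that the following holds for large $k$. Every solution of \eqref{eq:P} with $\nu:=\|w\|_W+|\lambda|\leq r_0$ satisfies
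\be\label{eq:apriori}
\nu+\|\eta\|_W\lesssim\tau\delta .
\ee
If $\tau=1$, then in addition
\be\label{eq:wave}
\eta(0^+)=-\ii\mu\,(1+o(1)),\qquad|\eta(x)|=|\mu|\,(1+o(1))\quad\text{uniformly on }(0,d].
\ee
\end{lemma}

\begin{proof}
Put $\nu_1=\nu+\tau d^{-1-\alpha}$ and $z=R*\widetilde N$. We have $\|N\|_W\lesssim\nu$. Together with \eqref{eq:E}, this gives $K*|\widetilde N|\lesssim\nu_1W$ on $I$.

\medskip
\textbf{Step 1.} Write $N=N_1+N_2$ with $N_1$ as in Lemma \ref{lem:linear}. Then $|N_2|\lesssim|w|^{1+\gamma}$ and
$$
w-R*(N_1+SN_1)=\eta+\tau R*E+R*(N_2+SN_2).
$$
Lemma \ref{lem:linear} and \eqref{eq:E} yield $\nu\lesssim\|\eta\|_W+\tau d^{-1-\alpha}+r_0^\gamma\nu$. We fix $r_0$ so small that the last term can be absorbed. Then
\be\label{eq:step1}
\nu_1\lesssim\|\eta\|_W+\tau d^{-1-\alpha}.
\ee

\medskip
\textbf{Step 2.} We derive an almost conserved quantity. For $q\neq0$ and $w\in\C$ let
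$$
\Psi(q,w)=\int_0^1(1-t)\,f'(q+t\tau w)w\cdot w\,dt .
$$
For $\tau>0$ this equals $\tau^{-2}[\Phi(q+\tau w)-\Phi(q)-\tau f(q)\cdot w]$. Thus $N=\nabla_w\Psi(q,w)+Y_\lambda$ on $I$. For bounded $q$ and $w$ we claim that
\be\label{eq:Psi}
|\Psi|\lesssim|w|^2,\qquad|\nabla_q\Psi|\lesssim|q|^{\gamma-1}|w|^2 .
\ee
The first bound is clear. If $\tau|w|\leq|q|/2$, which includes the case $\tau=0$, the second follows from $|f''(u)|\lesssim|u|^{2\sigma-1}$. If $\tau|w|>|q|/2$, then
$$
\tau^2|\nabla_q\Psi|=|f(q+\tau w)-f(q)-\tau f'(q)w|\lesssim|\tau w|^{1+\gamma}\lesssim|q|^{\gamma-1}|\tau w|^2 .
$$

Taking the real inner product of \eqref{eq:eta} with $\eta'=w'-z'$ gives $\frac\Lambda2(|\eta|^2)'=N\cdot w'-N\cdot z'$. With $J(x)=\int_{-\infty}^xz'\cdot\widetilde N\,dy$, we obtain
\be\label{eq:energy}
\frac{d}{dx}\Big(\frac\Lambda2|\eta|^2-\Psi(q,w)-Y_\lambda\cdot w+J\Big)=-\nabla_q\Psi(q,w)\cdot q'-Y_\lambda'\cdot w
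\ee
almost everywhere on each side of $0$.

\medskip
\textbf{Step 3.} Let $x\in I$. By \eqref{eq:Wmon} we have $|\widetilde N(y)|\lesssim\nu W(x)$ for $y<x$. Moreover $\int_t^\infty K(t')\,dt'/t'\lesssim K(t)$ for $t>0$. Hence \eqref{eq:flux2} and Lemma \ref{lem:R}(i) give
$$
|J(x)|\lesssim\nu W(x)\,(K*|\widetilde N|)(x)\lesssim\nu_1^2W(x)^2 .
$$
By \eqref{eq:Psi} and \eqref{eq:Wmon}, the terms $\Psi$ and $Y_\lambda\cdot w$ are $O(\nu^2W(x)^2)$ on all of $[-L,x]$. By \eqref{eq:log}, the right side of \eqref{eq:energy} has $L^1([-L,x])$-norm $\lesssim\nu^2W(x)^2\log k$. Integrating \eqref{eq:energy} from $-L$ and from $0^+$, respectively, we find
\be\label{eq:step3}
\begin{aligned}
\Lambda|\eta(x)|^2&\lesssim\nu_1^2\,W(x)^2\log k&&\text{for }-L\leq x<0,\\
\Lambda\big||\eta(x)|^2-|\eta(0^+)|^2\big|&\lesssim\nu_1^2\log k&&\text{for }0<x\leq d .
\end{aligned}
\ee
The jump condition in \eqref{eq:eta} now gives
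$$
\|\eta\|_W\lesssim\tau|\mu|+(\Lambda^{-1}\log k)^{1/2}\nu_1 .
$$
Since $\Lambda\simeq k^\alpha$, this and \eqref{eq:step1} imply $\nu_1+\|\eta\|_W\lesssim\tau\delta$ for large $k$. For $\tau=1$, the right sides in \eqref{eq:step3} are then $o(\Lambda\mu^2)$ by \eqref{eq:delta}. This proves \eqref{eq:wave}.
\end{proof}

\subsection{Balance of Forces and the Phase of the Wave Train}
Let $(w,\lambda)$ solve $(P_1)$ with $\nu\leq r_0$, and put
$$
u=q+w,\qquad h=g+\eta\quad\text{on }I,\qquad F=f(q)+\widetilde N\quad\text{on }\R .
$$
Then $SF=F$, and $F=f(q)$ on $(-\infty,-L)$. The jumps of $g$ and $\eta$ cancel. So $u$ and $h$ are Lipschitz on $I$, and
\be\label{eq:full}
u=R*F+h,\qquad\Lambda h+\ii ch'=F,\qquad F=f(u)+Y_\lambda\qquad\text{on }I .
\ee
To obtain a solution of \eqref{eq:system} we must arrange that $\lambda=0$, and that the $S$-invariant extension of $h$ is continuous at $x=d$. The first condition is governed by
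$$
\Gamma_1=\int\ii u\cdot Y_\lambda\,dx,\qquad\Gamma_2=-\int u\cdot Y_\lambda'\,dx .
$$

\begin{lemma}\label{lem:force}
For large $k$, the equations $\Gamma_1=\Gamma_2=0$ imply $\lambda=0$. If $L^\alpha\geq kd^{3+\alpha}$, then
\begin{align*}
\Gamma_1&=\kappa M^2(2d)^{-1-\alpha}\big(\sin\theta+o(1)\big),\\
\Gamma_2&=(1+\alpha)\kappa M^2(2d)^{-2-\alpha}\big(b^{2+\alpha}-\cos\theta+o(1)\big).
\end{align*}
\end{lemma}

\begin{proof}
Since $u=Q+o(1)$ on $[-1,1]$, the vector $(\Gamma_1,\Gamma_2)$ is obtained from $\lambda$ by a matrix that tends to the invertible matrix $\operatorname{diag}(\int\chi Q,\int\chi'Q')$. This proves the first claim.

\medskip
\textbf{Step 1.} Let $z=R*F$. From \eqref{eq:full} we get $\frac c2(|h|^2)'=\im(\bar hF)$ and $\frac\Lambda2(|h|^2)'=h'\cdot F$. We insert $h=u-z$ and use $\im(\bar uf(u))=0$ and $u'\cdot f(u)=\Phi(u)'$. This gives
$$
\Gamma_1=\Big[\frac c2|h|^2\Big]_{-L}^d+\int_{-L}^d\im(\bar zF)\,dx,\qquad
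\Gamma_2=\Big[\frac\Lambda2|h|^2-\Phi(u)\Big]_{-L}^d+\int_{-L}^dz'\cdot F\,dx .
$$
By \eqref{eq:qbounds} and \eqref{eq:apriori}, the quantities $\Phi(u(-L))$, $\Phi(u(d))$ and $\Lambda|h(-L)|^2=\Lambda|g(-L)|^2$ are $O(\delta^2)=o(d^{-2-\alpha})$. Also
\be\label{eq:gd}
|g(d)|\lesssim\delta/\Lambda=o(|\mu|),
\ee
so that $|h(d)|=|\mu|(1+o(1))$ by \eqref{eq:wave}. In particular $c|h(d)|^2\lesssim d^{-2-\alpha}$. Finally,
$$
\int_{-\infty}^{-L}(|z|+|z'|)|F|\,dx\lesssim kL^{-\alpha}\leq d^{-3-\alpha}.
$$
Now apply Lemma \ref{lem:flux} at $x=d$, and use $\overline{F(y')}=-e^{-\ii\theta}F(2d-y')$. We arrive at
\be\label{eq:GB}
\begin{aligned}
\Gamma_1&=-\im(e^{-\ii\theta}B_0)+O(d^{-2-\alpha}),\\
\Gamma_2&=\tfrac12\Lambda\mu^2+\re(e^{-\ii\theta}B_1)+o(d^{-2-\alpha}),
\end{aligned}
\ee
where
$$
B_j=\int_{-\infty}^d\int_{-\infty}^dR^{(j)}(2d-x-y)F(x)F(y)\,dx\,dy\qquad(j=0,1).
$$

\medskip
\textbf{Step 2.} On $(-\infty,d)$ write $F=F_1+F_2$ with $F_1=f(q)\one_{\{|x|<d/2\}}$. Then $|F_2|\lesssim\delta W$ by \eqref{eq:qbounds} and \eqref{eq:apriori}.

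On the support of $F_1(x)F_1(y)$ we have $d\leq2d-x-y\leq3d$. By Lemma \ref{lem:R}(i), (iii) and dominated convergence, the $F_1F_1$ contributions to $B_0$ and $B_1$ are, respectively,
$$
\kappa M^2(2d)^{-1-\alpha}(1+o(1))\qquad\text{and}\qquad-(1+\alpha)\kappa M^2(2d)^{-2-\alpha}(1+o(1)).
$$
Since $\delta d=o(1)$, the mixed contributions to $B_j$ are bounded by a constant times
$$
\delta\,\|F_1\|_{L^1}\int_{d/2}^\infty t^{-1-\alpha-j}\,dt\lesssim\delta d^{-\alpha-j}=o(d^{-1-\alpha-j}).
$$
By Young's inequality, the $F_2F_2$ contribution to $B_0$ is $\lesssim\delta^2\|W\|_{L^2}^2\lesssim\delta^2d=o(d^{-1-\alpha})$. The $F_2F_2$ contribution to $B_1$ is $\lesssim\delta^2\int_0^\infty K\,dt=o(d^{-2-\alpha})$. We insert these results into \eqref{eq:GB} and use \eqref{eq:dstar} with $d=bd_*$.
\end{proof}

We turn to the second condition. By \eqref{eq:wave} and \eqref{eq:gd}, the function $\eta$ has no zero on $(0,d]$, and the quotients $\eta(0^+)/(-\ii\mu)$ and $h(d)/\eta(d)$ are close to $1$. Using the principal value of the argument, we define the real number
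\be\label{eq:Theta}
\Theta=\operatorname{Arg}\frac{\eta(0^+)}{-\ii\mu}+\int_0^d\im\frac{\eta'}{\eta}\,dx+\operatorname{Arg}\frac{h(d)}{\eta(d)}-\frac\theta2 .
\ee

\begin{lemma}\label{lem:phase}
We have $\Theta=kd\,(1+o(1))$. If $\Theta\in\pi\mathbb Z$, then $h(d)=-e^{\ii\theta}\,\overline{h(d)}$.
\end{lemma}

\begin{proof}
On $(0,d)$, equation \eqref{eq:eta} reads
$$
\frac{\eta'}\eta=\ii k\Big(1-\frac N{\Lambda\eta}\Big),\qquad\text{where}\qquad\Big|\frac N{\Lambda\eta}\Big|\lesssim\frac\delta{\Lambda|\mu|}=o(1)
$$
by \eqref{eq:delta}. The other terms in \eqref{eq:Theta} are bounded, which proves the first claim. By construction, $e^{-\ii\theta/2}h(d)$ is a positive multiple of $-\ii\mu e^{\ii\Theta}$. Since $\mu$ is real, this number is purely imaginary when $\Theta\in\pi\mathbb Z$. That is the second claim.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:shape}}\label{sec:proof}

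Suppose first that $\mu(k)=0$ for all large $k$. Then $g_k$ is continuous, so $(q_k,g_k)$ solves \eqref{eq:system} on $\R$. Lemma \ref{lem:system} and Proposition \ref{prop:one} give statement (a) of Theorem \ref{thm:shape}.

Otherwise there are arbitrarily large $k_1$ with $\mu(k_1)\neq0$. We fix such a $k_1$ and construct a solution with two humps for some $k\geq k_1$.

\medskip
\textbf{Step 1. Choice of parameters.} Let $k^*\in(k_1,\infty]$ be maximal such that $\mu\neq0$ on $[k_1,k^*)$. Then $kd_*(k)\to\infty$ as $k\uparrow k^*$. Indeed, if $k^*<\infty$, then $\mu(k)\to0$ and hence $d_*(k)\to\infty$. If $k^*=\infty$, it suffices to note that $d_*\geq1$. So we can choose an integer $p$, and then $k_2\in(k_1,k^*)$, such that
\be\label{eq:p}
4k_1d_*(k_1)<\pi p<\tfrac14k_2d_*(k_2).
\ee
We let $(\theta,b,k)$ range over the box
$$
\cP=[-\tfrac\pi4,\tfrac\pi4]\times[\tfrac12,2]\times[k_1,k_2],
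$$
and we take any $\ell$ so large that $L^\alpha\geq kd^{3+\alpha}$ on all of $\cP$.

\medskip
\textbf{Step 2. The degree.} In the variable $x/d$, the pair $(w,\lambda)$ lies in the fixed real Banach space $C([-\ell,0])\times C([0,1])\times\R^2$, and the norm $\|w\|_W+|\lambda|$ does not depend on the parameters. Let $\cB$ be the open ball of radius $r_0$ in this space. Problem \eqref{eq:P} is the fixed point equation for
$$
T_\tau(w,\lambda)=\Big(R*\widetilde N+\eta,\ \ \lambda_1+\int w\cdot\ii\chi\,dx,\ \ \lambda_2+\int w\cdot\chi'\,dx\Big).
$$
By Proposition \ref{prop:one} and Lemma \ref{lem:R}, this map is jointly continuous on $[0,1]\times\cP\times\overline\cB$. Its range is relatively compact, since $R*\widetilde N$ and $\eta$ are bounded and uniformly Lipschitz on each side of $0$.

For large $k_1$, Lemma \ref{lem:apriori} shows that there is no fixed point on $\pt\cB$. The map $T_0$ is linear, and its only fixed point is $0$ by \eqref{eq:apriori}. The Leray--Schauder degree therefore satisfies
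$$
\deg(\mathrm{Id}-T_1,\cB,0)=\deg(\mathrm{Id}-T_0,\cB,0)=\pm1 .
$$

\medskip
\textbf{Step 3. Solving the three conditions.} Let $\cS\subset\cP\times\cB$ be the set of solutions of $(P_1)$. The functions $\Gamma_1$, $\Gamma_2$ and $\Theta-\pi p$ are continuous on $\cS$. For large $k_1$ they have the following signs.
\begin{itemize}
\item By Lemma \ref{lem:force}, $\Gamma_1<0$ for $\theta=-\frac\pi4$ and $\Gamma_1>0$ for $\theta=\frac\pi4$.
\item By Lemma \ref{lem:force}, $\Gamma_2<0$ for $b=\frac12$ and $\Gamma_2>0$ for $b=2$.
\item By Lemma \ref{lem:phase}, $\frac12kd<\Theta<2kd$. So \eqref{eq:p} gives $\Theta<\pi p$ for $k=k_1$ and $\Theta>\pi p$ for $k=k_2$.
\end{itemize}
Lemma \ref{lem:miranda} provides a point of $\cS$ at which $\Gamma_1=\Gamma_2=0$ and $\Theta=\pi p$. At this point $\lambda=0$ and $\theta=o(1)$ by Lemma \ref{lem:force}. From here on, $o(1)$ refers to $k_1\to\infty$.

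We extend $u$ and $h$ to $[-L,2d+L]$ by $u=Su$ and $h=Sh$. By Lemma \ref{lem:phase}, $h$ is continuous at $x=d$. Since $SF=F$, equation \eqref{eq:full} gives
$$
u=R*F+h,\qquad\Lambda h+\ii ch'=F,\qquad F=f(u)\qquad\text{on }[-L,2d+L].
$$

\medskip
\textbf{Step 4. The limit $\ell\to\infty$.} The box $\cP$ does not depend on $\ell$. So the parameters found in Step 3 converge along a sequence $\ell\to\infty$. The functions $F$ are uniformly bounded, and $u$ and $h$ are uniformly Lipschitz. By \eqref{eq:apriori},
\be\label{eq:final}
|u-q|+|h-g|\lesssim\delta W\qquad\text{for }-L\leq x\leq d .
\ee
Along a subsequence, $u$ and $h$ converge locally uniformly to an $S$-invariant solution of \eqref{eq:system} on $\R$, for the limiting parameters. We denote it again by $(u,h)$. It satisfies \eqref{eq:final} on $(-\infty,d]$. As $W\in L^2$, Lemma \ref{lem:system} shows that $u\in H^2(\R)$ solves \eqref{eq:eps}, with $\eps$ corresponding to some $k\geq k_1$.

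The function $\tilde u(x)=\ii e^{-\ii\theta/2}u(x+d)$ also solves \eqref{eq:eps}, and $Su=u$ says exactly that $\tilde u$ satisfies \eqref{eq:conj}. By \eqref{eq:delta} we have $\|\delta W\|_{L^2\cap L^\infty}\lesssim\delta d^{1/2}=o(1)$. Together with $\theta=o(1)$ and $\|q-Q\|_X=o(1)$, this gives
$$
\|\tilde u-\ii Q(\cdot+d)\|_{L^2\cap L^\infty((-\infty,0))}=o(1).
$$
By \eqref{eq:conj}, $\tilde u$ is equally close to $-\ii Q(\cdot-d)$ on $(0,\infty)$. Letting $k_1\to\infty$, so that $\eps\to0$ and $d\to\infty$, we obtain statement (b). This proves Theorem \ref{thm:shape}.

In both cases there are non-trivial solutions of \eqref{eq:eps} satisfying \eqref{eq:conj} for a sequence $\eps_j\to0^+$. Theorem \ref{thm:main} follows from \eqref{eq:scaling} with $\omega_j=(\eps_j/|v|)^{\alpha/(1-\alpha)}$. \hfill$\qed$

\section{Proof of Theorem \ref{thm:non}}

Let $U\in H^1\cap L^\infty$ solve \eqref{eq:profile}, so that every term of the equation lies in $L^2$. Put
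$$
A=\langle U,|D|^\alpha U\rangle=C_{n,\alpha}\iint\frac{|U(x)-U(y)|^2}{|x-y|^{n+\alpha}}\,dx\,dy,\qquad B=\langle U,\ii v\cdot\nabla U\rangle .
$$
For a vector field $Z\in C_c^\infty(\R^n;\R^n)$ we have
\begin{align*}
2\re\langle Z\cdot\nabla U,|D|^\alpha U\rangle&=-C_{n,\alpha}\iint\frac{|U(x)-U(y)|^2}{|x-y|^{n+\alpha}}\,\Omega_Z(x,y)\,dx\,dy,\\
2\re\langle Z\cdot\nabla U,\ii v\cdot\nabla U\rangle&=\big\langle U,\ \ii((v\cdot\nabla)Z)\cdot\nabla U-\ii(\operatorname{div}Z)\,v\cdot\nabla U\big\rangle,
\end{align*}
where
$$
\Omega_Z(x,y)=\operatorname{div}Z(x)+\operatorname{div}Z(y)-(n+\alpha)\frac{(Z(x)-Z(y))\cdot(x-y)}{|x-y|^2}.
$$
These identities follow by integration by parts for test functions, and both sides are continuous on $H^1$.

Choose $Z(x)=x\,\varphi(x/r)$, where $\varphi\in C_c^\infty$ equals $1$ near $0$. We test \eqref{eq:profile} with $Z\cdot\nabla U$ and let $r\to\infty$. Since $\nabla Z$ stays bounded, dominated convergence gives
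$$
(n-\alpha)A+(n-1)B+n\omega\|U\|_{L^2}^2=\frac n{\sigma+1}\|U\|_{L^{2\sigma+2}}^{2\sigma+2}.
$$
Testing with $U$ gives $A+B+\omega\|U\|_{L^2}^2=\|U\|_{L^{2\sigma+2}}^{2\sigma+2}$. Eliminating $B$, we find
$$
(1-\alpha)A+\omega\|U\|_{L^2}^2=\frac{1-(n-1)\sigma}{\sigma+1}\|U\|_{L^{2\sigma+2}}^{2\sigma+2}\leq0 .
$$
Hence $A=0$ and $U\equiv0$. \hfill$\qed$

\appendix
\section{Some Technical Results}

\begin{lemma}[The ground state; see \cite{FL}]\label{lem:Q}
Assume \eqref{eq:range}. The equation $|D|^\alpha Q+Q=Q^{2\sigma+1}$ has a ground state $Q\in H^{1+\alpha}(\R)$ that is even, positive and strictly decreasing in $|x|$, with
$$
Q(x)+|xQ'(x)|\lesssim\jp{x}^{-1-\alpha}.
$$
On $L^2(\R)$, the operators $L_+=|D|^\alpha+1-(2\sigma+1)Q^{2\sigma}$ and $L_-=|D|^\alpha+1-Q^{2\sigma}$ satisfy
$$
\ker L_+=\operatorname{span}\{Q'\},\qquad\ker L_-=\operatorname{span}\{Q\}.
$$
\end{lemma}

\begin{proof}
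All statements except the last are Proposition 1.1 and Theorem 2.1 of \cite{FL}, in the numbering of the arXiv version. For the last one, note that the compact self-adjoint operator $Q^\sigma(1+|D|^\alpha)^{-1}Q^\sigma$ has a positive integral kernel. It has the positive eigenfunction $Q^{\sigma+1}$ with eigenvalue $1$, and this eigenvalue is simple by the Perron--Frobenius theorem.
\end{proof}

\begin{lemma}[Weighted convolution bounds]\label{lem:conv}
For $0\leq a\leq1+\alpha$ we have $K*\jp{\cdot}^{-a}\leq C_a\jp{\cdot}^{-a}$. Moreover $K*W\lesssim W$, uniformly in $d\geq1$.
\end{lemma}

\begin{proof}
Let $V$ be one of these weights. Since $K\in L^1$, we may assume $|x|\geq1$. The region $|y|\geq|x|/2$ contributes $\lesssim V(x)$ to $\int K(x-y)V(y)\,dy$. The remaining region contributes $\lesssim|x|^{-1-\alpha}\int_{|y|<|x|}V\,dy$. This is $\leq C_a\jp{x}^{-a}$ for the first weight. For the second weight we use $\int_{|y|<|x|}W\,dy\lesssim|x|W(x)$.
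\end{proof}

The last lemma combines the Poincar\'e--Miranda theorem with the Leray--Schauder degree. We refer to \cite{De} for the properties of the degree.

\begin{lemma}[Zeros on a set of fixed points]\label{lem:miranda}
Let $\cP\subset\R^m$ be a compact box and $\cB$ an open ball in a real Banach space. Let $T$ be a continuous map from $\cP\times\overline\cB$ to this space with relatively compact range. Assume that
$$
\cS=\{(a,x):T(a,x)=x\}
$$
does not meet $\cP\times\pt\cB$, and that $\deg(\mathrm{Id}-T(a,\cdot),\cB,0)\neq0$ for $a\in\cP$. Let $G:\cS\to\R^m$ be continuous. Suppose that, for each $j$, we have $G_j<0$ where $a_j$ takes its least value in $\cP$, and $G_j>0$ where $a_j$ takes its greatest value. Then $G$ has a zero in $\cS$.
\end{lemma}

\begin{proof}
We may assume $\cP=[-1,1]^m$. Since $\cS$ is compact, Tietze's theorem extends $G$ to a bounded continuous map on $\cP\times\overline\cB$. For $0\leq t\leq1$ consider the two homotopies
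$$
\big((1-t)G(a,x)+ta,\ x-T(a,x)\big)\qquad\text{and}\qquad\big(a,\ x-T((1-t)a,x)\big).
$$
They are compact perturbations of the identity, and by assumption neither vanishes on the boundary of $\cP\times\overline\cB$. So the degree of $(G,\,x-T)$ on the interior of this set equals $\deg(\mathrm{Id}-T(0,\cdot),\cB,0)\neq0$.
\end{proof}

\end{document}
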